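\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\e{\epsilon}
\def\p{\partial}
\def\D{\Delta}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Perelman's LYH inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Perelman's Li-Yau-Hamilton type inequality on a closed
manifold by starting the conjugate heat equation from a narrow
Gaussian and applying the maximum principle once. No heat kernel
asymptotics, Gaussian bounds, gradient estimates or reduced distance
are used. The same approximation shows that the $L^1$ norm of
Perelman's quantity tends to zero at the pole, at least linearly in
time.
\end{abstract}

\maketitle

\section{Introduction}

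Section 9 of Perelman's paper \cite{P} contains a differential
Harnack inequality, of the kind introduced by Li and Yau \cite{LY},
which holds along the Ricci flow with no sign condition on the
curvature. To state it, let $M$ be a closed connected manifold of
dimension $n$ with a smooth solution of $\frac{\p}{\p
t}g_{ij}=-2R_{ij}$ for $0\le t\le T$. We use $\tau=T-t$ as the time
variable throughout, and write $d_\tau$ and $d\mu_\tau$ for the
distance and the volume element at time $\tau$. Let $H(x,y,\tau)$ be
the fundamental solution of the conjugate heat equation
$$
\Box^*u:=\left(\frac{\p}{\p\tau}-\D+R\right)u=0,
$$
with pole at the point $x$ and time $\tau=0$. Fix $x$, write
$H=(4\pi\tau)^{-\frac n2}e^{-f}$, and set
$$
v_H=\left[\tau\left(2\D f-|\nabla f|^2+R\right)+f-n\right]H,
$$
with derivatives in the variable $y$.

\begin{theorem}\label{main}
On $M\times(0,T]$ one has
\begin{equation}\label{lyh}
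v_H\le 0.
\end{equation}
Moreover, there is a constant $C$, independent of $\tau$, such that
\begin{equation}\label{rate}
\int_M|v_H|\,d\mu_\tau\le C\tau .
\end{equation}
In particular, for every bounded continuous function $h(y,\tau)$,
\begin{equation}\label{limit}
\lim_{\tau\to0}\int_M v_Hh\,d\mu_\tau=0 .
\end{equation}
\end{theorem}

Perelman showed that $\Box^*v_H\le0$. Thus $\int_Mv_Hh\,d\mu_\tau$
is monotone when $h\ge0$ solves the heat equation, and (\ref{lyh})
follows from (\ref{limit}) for such $h$. He stated this limit
without proof. Ni \cite{N3} proved that it is nonpositive, using the
asymptotic expansion of $H$, a gradient estimate of Hamilton's type,
a mean value inequality and the reduced distance. He then showed
that it vanishes by Perelman's blow-up argument, which rests on the
Euclidean logarithmic Sobolev inequality. Chau, Tam and Yu
\cite{CTY} extended (\ref{lyh}) to noncompact flows with curvature
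bounds and dispensed with the reduced distance. Hsu \cite{Hs}
adapted their method to closed manifolds. That proof needs a Li-Yau
gradient estimate with almost sharp constant, a Gaussian upper bound
for $H$, and a separate analysis of $\int_MfHh\,d\mu_\tau$. Cao, Guo
and Tran \cite{CGT} carried Ni's scheme over to more general flows.

In all these proofs the work lies in controlling $\log H$ and its
derivatives as $\tau\to0$. The purpose of this note is to show that
no such control is needed. We replace the initial value $\delta_x$
by a Gaussian of width $\sqrt\e$, and the scale $\tau$ by $\tau+\e$.
Perelman's quantity is then a subsolution which is smooth up to
$\tau=0$. Its initial value is explicit, and the two singular terms
in it cancel because $|\nabla d_0|=1$. The maximum principle bounds
it at later times, and we let $\e\to0$ with $\tau>0$ fixed. The
fundamental solution therefore enters only at a fixed positive time,
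where it is a smooth positive function.

Propagating an upper bound for this quantity by the maximum
principle is Perelman's idea \cite[Corollary 9.2]{P}. The closest
earlier argument known to us is that of Wang \cite[Theorem 4.2]{W},
recently extended by Huang and Peng \cite[Theorem 3.7]{HP}. They
also start the conjugate heat equation at a positive scale. Their
initial value comes from a minimizer of the local entropy, and they
obtain a Harnack inequality for the solution that it generates. What
we add is that explicit Gaussian data satisfy the required initial
inequality up to a negligible error, and recover $H$ in the limit.

Section 2 contains two computations, and (\ref{lyh}) is deduced from
them in Section 3. In Section 4 we prove (\ref{rate}), which is not
needed for (\ref{lyh}), by integration by parts. As in Ni's proof for
the Ricci flow, $M$ is compact throughout.

\section{Facts and computations needed}

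From linear parabolic theory we take the maximum principle and the
existence of the fundamental solution, in the following form (see
\cite{G} or \cite[Chapter 24]{C}). The function $H$ is smooth and
positive on $M\times M\times(0,T]$. For smooth initial data the
equation $\Box^*u=0$ has a unique solution $u\in
C^\infty(M\times[0,T])$, and for $\tau>0$
\begin{equation}\label{rep}
u(y,\tau)=\int_MH(z,y,\tau)\,u(z,0)\,d\mu_0(z).
\end{equation}
No other property of $H$ will be used.

The first computation is Perelman's \cite[Proposition 9.1]{P}. We
include it for completeness, with the scale shifted by $\e$.

\begin{lemma}[Perelman]\label{identity}
Let $u>0$ solve $\Box^*u=0$, let $\e>0$ and put $s=\tau+\e$. Write
$u=(4\pi s)^{-\frac n2}e^{-f}$ and
\begin{equation}\label{v}
v=\left[s\left(2\D f-|\nabla f|^2+R\right)+f-n\right]u .
\end{equation}
Then
$$
\Box^*v=-2s\left|R_{ij}+f_{ij}-\frac{g_{ij}}{2s}\right|^2u\le0 .
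$$
\end{lemma}

\begin{proof}
For any function $w$ we have $\Box^*(wu)=uLw$, where
$L=\frac{\p}{\p\tau}-\D+2\langle\nabla f,\nabla\,\cdot\,\rangle$.
The equation for $u$ reads $f_\tau=\D f-|\nabla f|^2+R-\frac n{2s}$,
that is,
\begin{equation}\label{Lf}
Lf=|\nabla f|^2+R-\frac n{2s}.
\end{equation}
Along the flow, $(\D f)_\tau=\D f_\tau-2R_{ij}f_{ij}$ and
$R_\tau=-\D R-2|R_{ij}|^2$. Together with Bochner's formula this
gives
\begin{align*}
L\D f&=-2|f_{ij}|^2-2R_{ij}f_if_j-2R_{ij}f_{ij}+\D R,\\
L|\nabla f|^2&=-2|f_{ij}|^2-4R_{ij}f_if_j
 +2\langle\nabla f,\nabla R\rangle,\\
LR&=-2\D R-2|R_{ij}|^2+2\langle\nabla f,\nabla R\rangle .
\end{align*}
Hence $Q=2\D f-|\nabla f|^2+R$ satisfies $LQ=-2|R_{ij}+f_{ij}|^2$,
and
\begin{align*}
L(sQ+f-n)&=-2s|R_{ij}+f_{ij}|^2+2(R+\D f)-\frac n{2s}\\
&=-2s\left|R_{ij}+f_{ij}-\frac{g_{ij}}{2s}\right|^2.\qedhere
\end{align*}
\end{proof}

The second computation concerns the initial data. Choose $r_0>0$
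with $2r_0$ less than the injectivity radius at $x$ at time
$\tau=0$. Choose a smooth function $\eta$ with $0\le\eta'\le1$, such
that $\eta(r)=r$ for $r\le r_0$ and $\eta$ is constant for
$r\ge2r_0$. For $0<\e\le1$ define smooth functions on $M$ by
$$
\phi(y)=\frac14\,\eta\big(d_0(x,y)\big)^2,\qquad
G_\e=(4\pi\e)^{-\frac n2}e^{-\phi/\e}.
$$
From now on $C$, and the constants implied by $O(\cdot)$, depend
only on the flow and on $\phi$. They never depend on $\e$ or $\tau$.

\begin{lemma}\label{gauss}
At $\tau=0$ the following hold.

(i) $|\nabla\phi|^2\le\phi$, with equality on the ball
$B=\{d_0(x,\cdot)<r_0\}$, and $|2\D\phi-n|\le C\phi$.

(ii) $G_\e\le C\e^2$ on $M\setminus B$, and
$$
\int_MG_\e\,d\mu_0=1+O(\e),\qquad
\int_M\phi\,G_\e\,d\mu_0=\frac n2\,\e+O(\e^2).
$$
In particular $G_\e\,d\mu_0\to\delta_x$ weakly as $\e\to0$.
\end{lemma}

\begin{proof}
The first claim follows from $|\nabla\phi|^2=(\eta')^2\phi$. In
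normal coordinates $z$ on $B$ we have $\phi=|z|^2/4$ and
$d\mu_0=J\,dz$, where $J$ is smooth and $J=1+O(|z|^2)$. Hence
$2\D\phi=n+z^i\p_i\log J=n+O(\phi)$ on $B$. Outside $B$ we have
$\phi\ge r_0^2/4$, which completes (i) and gives the bound for
$G_\e$ there.

The integrals of $1$, $|z|^2$ and $|z|^4$ against
$(4\pi\e)^{-\frac n2}e^{-|z|^2/4\e}\,dz$ over $\mathbb R^n$ are $1$,
$2n\e$ and $O(\e^2)$, and the region $|z|\ge r_0$ contributes
$O(\e^2)$ to each. This gives the two formulas in (ii). They imply
the weak convergence, since $\phi>0$ away from $x$.
\end{proof}

\section{Synthesis}

We now prove (\ref{lyh}). Let $u_\e>0$ be the solution of
$$
\Box^*u_\e=0,\qquad u_\e(\cdot,0)=G_\e ,
$$
and let $f_\e$ and $v_\e$ be the functions associated with it in
Lemma \ref{identity}, with $s=\tau+\e$. They are smooth on
$M\times[0,T]$. At $\tau=0$ we have $f_\e=\phi/\e$, so
\begin{equation}\label{initial}
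v_\e(\cdot,0)=\left[(2\D\phi-n)+\e R
+\frac{\phi-|\nabla\phi|^2}{\e}\right]G_\e .
\end{equation}
The last term in the bracket vanishes on $B$, and $G_\e/\e\le C\e$
outside $B$. By Lemma \ref{gauss}, therefore,
$$
\int_M|v_\e(\cdot,0)|\,d\mu_0\le
C\int_M(\phi+\e)\,G_\e\,d\mu_0+C\e\le C\e .
$$

Fix $\tau\in(0,T]$. Since $\Box^*v_\e\le0$ and $R$ is bounded, the
maximum principle places $v_\e$ below the solution of the conjugate
heat equation with the same initial value. By (\ref{rep}),
\begin{equation}\label{upper}
v_\e(y,\tau)\le\int_MH(z,y,\tau)\,v_\e(z,0)\,d\mu_0(z)
\le C\e\max_{M\times M}H(\cdot,\cdot,\tau).
\end{equation}
On the other hand, (\ref{rep}) also gives, for $k=0,1,2$,
$$
\nabla^ku_\e(y,\tau)=\int_M\nabla_y^kH(z,y,\tau)\,G_\e(z)\,d\mu_0(z)
\longrightarrow\nabla_y^kH(x,y,\tau)
$$
as $\e\to0$. The convergence is uniform in $y$, because
$H(\cdot,\cdot,\tau)$ is smooth on the compact manifold $M\times M$.
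As $H(x,\cdot,\tau)>0$ and $s\to\tau$, it follows that
\begin{equation}\label{conv}
v_\e(\cdot,\tau)\longrightarrow v_H(\cdot,\tau)
\quad\text{uniformly on }M .
\end{equation}
Letting $\e\to0$ in (\ref{upper}) yields $v_H(\cdot,\tau)\le0$.
This proves (\ref{lyh}).\qed

\section{The limit at the pole via the Nash entropy}

To prove (\ref{rate}) it remains to bound $\int_Mv_H\,d\mu_\tau$
from below. We again work with the smooth solutions $u_\e$. The
ingredients are classical. Comparing the entropy of a solution with
one of its moments goes back to Nash \cite{Na}. Inequality
(\ref{cr}) below is a form of the Cram\'er-Rao inequality, and
(\ref{WN}) is the known relation between the entropies of Nash and
Perelman (see \cite{N2,HN}).

\begin{proposition}\label{lower}
For $0<\e\le1$ and $0\le\tau\le T$,
$$
\int_Mv_\e\,d\mu_\tau\ge-C(\tau+\e).
$$
\end{proposition}

\begin{proof}
Write $u=u_\e$, $f=f_\e$ and $s=\tau+\e\le T+1$. Integrals are over
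$M$ with respect to $d\mu_\tau$, and a prime denotes
$\frac{d}{d\tau}$. Since $\frac{\p}{\p\tau}d\mu_\tau=R\,d\mu_\tau$,
every smooth $w$ satisfies $(\int w)'=\int\Box^*w$. In particular
$m=\int u$ is constant in time, and $m=1+O(\e)$. The metric is
smooth in $\tau$ and $\phi$ does not depend on $\tau$, so Lemma
\ref{gauss}(i) gives, at time $\tau$,
\begin{equation}\label{phit}
|\nabla\phi|^2\le(1+C\tau)\phi,\qquad
|2\D\phi-n|\le C(\phi+\tau).
\end{equation}

Consider first the moment $E=\int\phi u$. We have
$$
E(0)=\frac n2\,\e+O(\e^2),\qquad
E'=\int u\D\phi=\int\langle\nabla f,\nabla\phi\rangle u .
$$
As $\D\phi$ is bounded, $E\le Cs$. The second estimate in
(\ref{phit}) then gives $|2E'-nm|\le C(E+\tau m)\le Cs$. Hence
$$
E'=\frac n2+O(s),\qquad E=\frac n2\,s+O(s^2).
$$
Expanding $\int|\nabla f-s^{-1}\nabla\phi|^2u\ge0$ and using the
first estimate in (\ref{phit}), we obtain
\begin{equation}\label{cr}
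\int|\nabla f|^2u\ge\frac2s\,E'-\frac{1+Cs}{s^2}\,E
\ge\frac n{2s}-C .
\end{equation}

Now let $N=\int(f-\frac n2)u$ be the Nash entropy. Its initial value
is $N(0)=E(0)/\e-\frac n2m=O(\e)$. By (\ref{Lf}), (\ref{cr}) and
$|m-1|\le Cs$,
$$
N'=\int uLf=\int\left(|\nabla f|^2+R\right)u-\frac{nm}{2s}\ge-C .
$$
Thus $N\ge-Cs$. Finally $\int u\D f=\int|\nabla f|^2u$, so
integrating (\ref{v}) gives
\begin{equation}\label{WN}
\int v_\e=sN'+N .
\end{equation}
Both terms on the right are at least $-Cs$.
\end{proof}

Let $\e\to0$ in Proposition \ref{lower}. By (\ref{conv}) and
(\ref{lyh}),
$$
\int_M|v_H|\,d\mu_\tau=-\int_Mv_H\,d\mu_\tau\le C\tau ,
$$
which is (\ref{rate}). Consequently $|\int_Mv_Hh\,d\mu_\tau|\le
C\tau\sup|h|$, and (\ref{limit}) follows. The solutions $h$ of the
heat equation used in \cite{P,N3} are bounded by the maximum
principle, so they are covered. The proof of Theorem \ref{main} is
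complete.\qed

\begin{remark}
The argument also applies to the heat kernel of a fixed closed
manifold with nonnegative Ricci curvature, the setting of \cite{N1}.
One deletes $R$ from $\Box^*$ and from $v$. In the proof of Lemma
\ref{identity}, both $L\D f$ and $L|\nabla f|^2$ then equal
$-2|f_{ij}|^2-2R_{ij}f_if_j$, which gives Ni's identity
$$
\left(\frac{\p}{\p\tau}-\D\right)v
=-2s\left(\left|f_{ij}-\frac{g_{ij}}{2s}\right|^2
+R_{ij}f_if_j\right)u\le0 .
$$
The rest is unchanged, and yields $\tau(2\D f-|\nabla
f|^2)+f-n\le0$ for the heat kernel, together with (\ref{rate}).
\end{remark}

\end{document}
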